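\documentclass[11pt]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\def\ltwo{{L^2(\mathbb{R})}}
\def\N{{\mathbb{N}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\eps{\epsilon}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Generating systems with Gaussian time-frequency concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An orthonormal basis $\{e_{k,l}\}$ for $\ltwo$ is constructed whose elements have uniform
Gaussian decay both in time, away from $k/2$, and in frequency, away from $\pm l$.
More generally, it is proven that a basis with uniform decay $e^{-a|t|^p}$ in time and
$e^{-a|\xi|^q}$ in frequency about these points exists if and only if $1/p+1/q\geq 1$.
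This is exactly the condition for a single such function to exist.
The same decay about one point of the time-frequency plane is attained by Parseval frames
of redundancy arbitrarily close to one. A tight Gabor frame whose window has
Gaussian decay in time and frequency is also constructed.
\end{abstract}

\keywords{Banded unitary operator, Gelfand--Shilov space, Hardy's uncertainty principle,
Parseval frame, time-frequency concentration, Wilson basis.}

\maketitle

\section{Introduction}\label{intro:sec}

The uncertainty principle limits how fast a function $f$ and its Fourier transform
$\widehat f(\xi)=\int f(t)e^{-2\pi it\xi}\,\mathrm{d}t$ can both decay. Given $p,q>1$, there are
$a,C>0$ and a nonzero $f$ with
\begin{equation}\label{morgan}
|f(t)|\leq Ce^{-a|t|^p}\quad\hbox{and}\quad|\widehat f(\xi)|\leq Ce^{-a|\xi|^q}
\end{equation}
precisely when $1/p+1/q\geq1$. This goes back to Hardy \cite{Ha} and Morgan \cite{Mo}.
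The symmetric extreme case $p=q=2$ is that of the Gaussian.

Generating systems are subject to further constraints. Following a question of H.S. Shapiro,
Jaming and Powell \cite{JP} showed that a unit-norm frame or Schauder basis for $\ltwo$
with bounded time and frequency dispersions must have unbounded means in time and in frequency.
The elements of a basis thus spread over the time-frequency plane, and one asks how well they
can be concentrated, uniformly, about their own centers.

If each element has one center, very little is possible. Bourgain \cite{Bo} found an
orthonormal basis with bounded second moments. Gr\"ochenig and Malinnikova \cite{GM}, completing an
argument of Steger, proved that no Riesz basis has bounded moments of any higher order in both variables.
Wilson \cite{Wi} proposed to allow two frequency peaks $\pm l$, as for sines and cosines.
Daubechies, Jaffard and Journ\'e \cite{DJJ} then proved the following:
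\begin{equation}\label{djj}
\begin{array}{l}
\hbox{\sl There is an orthonormal basis $\{w_{k,l}\}$ for $\ltwo$ with}\\[2pt]
|w_{k,l}(t)|\leq Ce^{-a|t-k/2|}\quad\hbox{\sl and}\quad|\widehat{w_{k,l}}(\xi)|\leq Ce^{-a||\xi|-l|}.
\end{array}
\end{equation}
The local trigonometric bases of Coifman and Meyer \cite{CM} are compactly supported in one variable,
and hence decay less than exponentially in the other. To our knowledge, no orthonormal basis was known
that improves on the exponential rate in \eqref{djj} in both variables at once.

The usual method stops there for a reason. It multiplies a Gaussian system by the inverse square root of
its frame operator, and this creates complex singularities. In the same direction,
B\"olcskei and Janssen \cite{BJ} showed that a Gabor window of integer redundancy and its canonical
dual can both decay faster than exponentially, in time and in frequency, only if the frame is tight to begin with.
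This article closes the gap between \eqref{djj} and \eqref{morgan}.

\subsection*{Overview and main results}
Section \ref{background:sec} builds bases that are adapted to one scale at a time.
Section \ref{band:sec} proves the main tool: an almost banded unitary operator over $\Z^2$ is close to
an exactly banded one, with constants that do not depend on the band.

The first main result, Theorem \ref{main-thm}, is proven in Section \ref{basis:sec}.
It gives an orthonormal basis for $\ltwo$ with
$$
|e_{k,l}(t)|\leq Ce^{-a|t-k/2|^p}\quad\hbox{and}\quad|\widehat{e_{k,l}}(\xi)|\leq Ce^{-a||\xi|-l|^q}
$$
whenever $1/p+1/q\geq1$, and in particular one with Gaussian decay in both variables.
The exponents cannot be improved even for one function, and by \cite{GM} the second peak cannot be removed.
Moreover, every orthonormal basis with two peaks and modest polynomial decay is an arbitrarily small perturbation
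of a basis of this kind (Theorem \ref{dense-thm}).

The idea is as follows. For each $R$ there is a Wilson basis that is localized at scale $R$ up to an
error $e^{-cR^2}$. The change of basis from one scale to the next is banded up to the same error.
We replace it by an exactly banded unitary operator and compose over all scales.
Orthonormality is exact at every stage, so no inverse square root of a frame operator is needed.

The second main result, Theorem \ref{frame-thm}, appears in Section \ref{frame:sec}. It attains the same
decay with one peak, for Parseval frames of redundancy arbitrarily close to one.
These systems, like the bases above, are not generated by a single window. Theorem \ref{gabor-thm} gives
a tight Gabor frame with one window of Gaussian decay, at redundancy eight.

\section{Background}\label{background:sec}

Throughout, $C$ denotes a constant that may change from line to line. It never depends on the scale
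or on the element of the system under consideration.

\subsection{Wilson bases}
For a window $g$, let $S_g$ be the frame operator of $\{e^{2\pi ilt}g(t-k/2)\}_{k,l\in\Z}$.
If $g$ is bounded and rapidly decreasing, Walnut's formula \cite[Section 6.3]{Gr} gives
\begin{equation}\label{walnut}
S_gf(t)=\sum_{n\in\Z}\Big(\sum_{k\in\Z}g(t-k/2)\overline{g(t-k/2-n)}\Big)f(t-n).
\end{equation}
Let $\Lambda=\{(k,l)\in\Z^2:\ l\geq1,\hbox{ or }l=0\hbox{ and $k$ is even}\}$.
We use the following result of \cite{DJJ}, see \cite[Theorem 8.5.1]{Gr}.

\begin{theorem}\label{wilson-thm}
Suppose that $\|g\|_2=1$, $g(-t)=\overline{g(t)}$ and $S_g=2I$. Put $c_0=1/2$ and $c_l=2^{-1/2}$ for $l\geq1$.
Then the functions
$$
c_l\,g(t-k/2)\big(e^{2\pi il(t-k/2)}+(-1)^{k+l}e^{-2\pi il(t-k/2)}\big),\qquad(k,l)\in\Lambda,
$$
form an orthonormal basis for $\ltwo$.
\end{theorem}

We also use Daubechies' filters \cite{Da}. For each $N\geq1$ there is a trigonometric polynomial
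$m_N$, with real coefficients and of degree less than $2N$, that has a zero of order $N$ at $\pi$ and satisfies
\begin{equation}\label{qmf}
|m_N(\omega)|^2+|m_N(\omega+\pi)|^2=1.
\end{equation}
By Bernstein's inequality, $\|m_N^{(n)}\|_\infty\leq(2N)^n$ for all $n\geq0$.

\subsection{Bases adapted to one scale}\label{scale:sec}
Fix $p,q>1$ with $1/p+1/q=1$. For $j\geq1$ set
$$
N_j=2^j,\qquad T_j=N_j^{1/p},\qquad\Omega_j=N_j^{1/q},\qquad\hbox{so that}\quad T_j\Omega_j=N_j.
$$
Given $A\geq1$, an {\em atom of level $j$ with center $(x,\nu)$} is a function
$$
\phi(t)=T_j^{-1/2}\,b\big((t-x)/T_j\big)\,e^{2\pi i\nu t},
$$
where $b$ is supported in $[-A,A]$ and its weak derivatives satisfy
$\|b^{(n)}\|_\infty\leq A(AN_j)^n$ for $0\leq n\leq N_j$.

\begin{lemma}\label{atom-lem}
Let $\phi,\phi'$ be atoms of levels $j,j+1$ with centers $(x,\nu)$, $(x',\nu')$.
Then $\scal{\phi,\phi'}=0$ if $|x-x'|>3AT_j$, and
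$$
|\widehat\phi(\xi)|\leq2A^2\,T_j^{1/2}\Big(\frac{A\Omega_j}{|\xi-\nu|}\Big)^{N_j},\qquad
|\scal{\phi,\phi'}|\leq2A^3\Big(\frac{A\Omega_j}{|\nu-\nu'|}\Big)^{N_j}.
$$
\end{lemma}

\begin{proof}
The first claim holds because $T_j\leq T_{j+1}\leq2T_j$. The bound on $\widehat\phi$ follows from $N_j$
integrations by parts. Finally, $\phi\overline{\phi'}=he^{2\pi i(\nu-\nu')t}$, where $h$ is supported in an interval of
length $2AT_j$. By the Leibniz rule, $\|h^{(N_j)}\|_\infty\leq A^2T_j^{-1}(3A\Omega_j)^{N_j}$.
Now integrate by parts again.
\end{proof}

\begin{lemma}\label{two-lem}
Let $A=4\pi$. For each $j\geq1$ there is an orthonormal basis for $\ltwo$, indexed by the points
$(x,\nu)=(kT_j/2,\,l/T_j)$ with $(k,l)\in\Lambda$, whose element of index $(x,\nu)$ is the sum of two atoms of level $j$
with centers $(x,\nu)$ and $(x,-\nu)$.
\end{lemma}

\begin{proof}
Put $N=N_j$ and $g(t)=\sqrt2\,m_N(2\pi t)\chi_{[-1/2,1/2]}(t)$. Since $m_N$ has real coefficients,
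$g(-t)=\overline{g(t)}$. By \eqref{qmf} and \eqref{walnut}, $\|g\|_2=1$ and $S_g=2I$.
Since $m_N$ vanishes to order $N$ at $\pm\pi$, the function $g$ has $N$ bounded weak derivatives, and
$\|g^{(n)}\|_\infty\leq\sqrt2(4\pi N)^n$ for $n\leq N$. Dilate the basis of Theorem \ref{wilson-thm} by $T_j$.
\end{proof}

The next lemma is used only in Section \ref{frame:sec}. It is a version of Rieffel's construction of
projections in rotation algebras \cite{Ri}, with cutoffs chosen to satisfy our derivative bounds.

\begin{lemma}\label{one-lem}
Let $1/2\leq\theta<1$ and $\kappa=(1-\theta)/\theta$. There is $A=A(\theta)$ such that, for each $j\geq1$,
the space $\ltwo\oplus\ltwo$ has an orthonormal basis indexed by $\theta T_j\Z\times T_j^{-1}\Z$, whose element of index
$(x,\nu)$ is a pair of atoms of level $j$ with centers $(x,\nu)$ and $(x,-\kappa\nu)$.
\end{lemma}

\begin{proof}
{\em Step I.} We first define two windows. Put $N=N_j$, $\sigma=1-\theta$, and
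$$
M(\omega)=\begin{pmatrix}m_N(\omega)&-\overline{m_N(\omega+\pi)}\\ m_N(\omega+\pi)&\overline{m_N(\omega)}\end{pmatrix},
\qquad\Delta=\begin{pmatrix}e^{i\pi/4}&0\\0&e^{-i\pi/4}\end{pmatrix}.
$$
The matrix $M(\omega)$ is unitary. It is diagonal up to $O(\omega^N)$ near $0$, and antidiagonal up to
$O((\omega-\pi)^N)$ near $\pi$. Thus $M\Delta M^*\Delta^*$ equals $I$ near $0$, and $\mathrm{diag}(-i,i)$ near $\pi$, up to the same errors.
Conjugating by a constant unitary matrix, we get a unitary-valued trigonometric polynomial $\Gamma$
of degree at most $4N$ with
$$
\Gamma(\omega)=I+O(\omega^N),\qquad\Gamma(\omega)=\begin{pmatrix}0&-1\\1&0\end{pmatrix}+O((\omega-\pi)^N).
$$
Define $g$, supported in $[0,1]$, and $h$, supported in $[-\sigma,\sigma]$, by $g=1$ on $[\sigma,\theta]$ and
\begin{equation}\label{gate}
\begin{pmatrix}g(r+\theta)&h(r-\sigma)\\ g(r)&h(r)\end{pmatrix}
=\Gamma(\pi r/\sigma)\begin{pmatrix}1&0\\0&e^{i\pi r/\sigma}\end{pmatrix},\qquad0\leq r\leq\sigma.
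\end{equation}
The pieces match to order $N$ at every junction. In particular, $h(s)=e^{i\pi s/\sigma}+O(s^N)$ on both sides of $0$.
By Bernstein's inequality, the $n$-th derivatives of $g$ and $h$ are at most $(5\pi N/\sigma)^n$ for $n\leq N$.

\medskip
\noindent{\em Step II.} We show that
\begin{equation}\label{super}
\big(g(t-\theta k)e^{2\pi ilt},\ h(s+\sigma k)e^{2\pi ils}\big),\qquad k,l\in\Z,
\end{equation}
is an orthonormal basis. By Fourier series, it suffices to show for each $u\in[0,1)$ that the vectors
$v_k=\big((g(u+n-\theta k))_n,(h(u+n+\sigma k))_n\big)$ form an orthonormal basis for $\ell^2(\Z)\oplus\ell^2(\Z)$.

Choose $n_k\in\Z$ with $r_k=u+n_k-\theta k\in[0,1)$. If $r_k\geq\theta$, then $n_{k+1}=n_k$ and
$r_{k+1}=r_k-\theta<\sigma$; we then call $\{k,k+1\}$ a pair. Otherwise $n_{k+1}=n_k+1$ and $r_{k+1}\geq\sigma$.
Distinct pairs are disjoint because $\sigma\leq\theta$. If $k$ lies in no pair, then $\sigma\leq r_k<\theta$ and $v_k=(\delta_{n_k},0)$.
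For a pair, the coordinates of $v_k,v_{k+1}$ with respect to $(\delta_{n_k},0)$ and $(0,\delta_{n_k-k-1})$
are the rows of the unitary matrix \eqref{gate} with $r=r_{k+1}$, and all other coordinates vanish.
Each integer occurs as $n_k$ for exactly one pair or one unpaired index. The sequence $n_k-k$ is unbounded in both
directions, and it changes only within pairs, where it drops by one. So each integer occurs as $n_k-k-1$ for exactly one pair.
This proves the claim.

Finally, substitute $s=-\kappa t$ in the second component of \eqref{super}, multiply that component by $\kappa^{1/2}$,
and dilate both components by $T_j$.
\end{proof}

\section{Approximation by banded unitary operators}\label{band:sec}

A Hilbert space $H$ is {\em graded over $\Z^d$} if an orthogonal decomposition $H=\bigoplus_{z\in\Z^d}H_z$ has been fixed.
No restriction is put on the dimensions of the $H_z$. A bounded operator $X:H\to H'$ between graded spaces
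{\em has band $r$} if $XH_z\perp H'_{z'}$ whenever $\|z-z'\|_\infty>r$. All projections are orthogonal.
A projection is {\em supported in} $E\subset\Z^d$ if its range lies in $\bigoplus_{z\in E}H_z$.

\begin{proposition}\label{band-prop}
There are absolute constants $\eps_0,K>0$ with the following property. Let $H,H'$ be graded over $\Z$ or over $\Z^2$,
and let $0<\eps\leq\eps_0$. If a unitary operator $U:H\to H'$ is within $\eps$, in norm, of an operator of band $1$,
then $U$ is within $K\eps$ of a unitary operator of band $K$.
\end{proposition}

In one dimension, cutting a local unitary operator by nested projections is a familiar device in the index theory of
quantum walks and cellular automata, see \cite[Appendix C]{Ki} and \cite{GNVW}. An approximate version for automata is in \cite{RWW}.
For recent work on exponentially localized bases over $\Z^2$, see \cite{Bols}.
We need two dimensions and an error that is linear in $\eps$, so we give a full proof.

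Let $\Pi_n$ be the projection of $H$ onto the sites $z$ with $z_1<n$, and define $\Pi'_n$ likewise in $H'$.
A {\em cut sequence} is a sequence of projections with
$$
\Pi_{10i-1}\leq Q_i\leq\Pi_{10i+1},\qquad i\in\Z.
$$
Its {\em slabs} $G_i=Q_{i+1}-Q_i$ are mutually orthogonal projections with sum $I$, and $G_i$ is supported in
$10i-1\leq z_1\leq10i+10$.

We use the following observation twice. If a self-adjoint operator $Y$ is within $\delta$ of a projection $Q$, then its
spectrum is within $\delta$ of $\{0,1\}$. Hence the projection $\chi_{(1/2,\infty)}(Y)$ is within $\delta$ of $Y$, and within $2\delta$ of $Q$.

\begin{lemma}\label{sandwich-lem}
If a projection $Q$ satisfies $\|(I-Q)\Pi_{n-1}\|\leq\eps$ and $\|Q(I-\Pi_{n+1})\|\leq\eps$, then $Q$ is within $8\eps$ of a
projection $Q'$ with $\Pi_{n-1}\leq Q'\leq\Pi_{n+1}$.
\end{lemma}

\begin{proof}
Put $L=\Pi_{n-1}$, $M=\Pi_{n+1}-\Pi_{n-1}$, $R=I-\Pi_{n+1}$ and $Y=L+MQM$. Then
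$$
Q-Y=(Q-I)L+QR+L(Q-I)M+RQM
$$
has norm at most $4\eps$. Take $Q'=\chi_{(1/2,\infty)}(Y)$.
\end{proof}

\begin{lemma}\label{block-lem}
Let $(Q_i)$ and $(Q'_i)$ be cut sequences in $H$ and $H'$ with slabs $G_i$ and $G'_i$. Suppose that $X:H\to H'$ is within $\eps$
of an operator of band $1$, and that $\|Q'_iX-XQ_i\|\leq\eps$ for all $i$.
\begin{enumerate}
\item If $X$ is unitary and $\eps<1/5$, then $X$ is within $10\eps$ of a unitary operator $V$ with $VG_i=G'_iV$ for all $i$.
\item If $H'=H$, $Q'_i=Q_i$ and $X$ is a projection, then $X$ is within $10\eps$ of a projection that commutes with all $G_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0$ have band $1$ with $\|X-X_0\|\leq\eps$. In case (2) we may take $X_0$ self-adjoint.
We have $G'_iX_0G_k=0$ if $|i-k|\geq2$. Also
$$
G'_iXG_{i-1}=G'_i(XQ_i-Q'_iX)G_{i-1},\qquad G'_{i-1}XG_i=G'_{i-1}(Q'_iX-XQ_i)G_i,
$$
so $\|G'_iX_0G_{i\pm1}\|\leq2\eps$. Thus $Y=\sum_iG'_iX_0G_i$ differs from $X_0$ by two block diagonals of norm at most
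$2\eps$ each, and $\|X-Y\|\leq5\eps$. In case (1), $Y$ is invertible and its singular values are within $5\eps$ of $1$.
Take $V=Y(Y^*Y)^{-1/2}$. In case (2), take $\chi_{(1/2,\infty)}(Y)$.
\end{proof}

\begin{lemma}\label{proj-lem}
Let $H$ be graded over $\Z$, and let $P$ be a projection within $\eps$ of an operator of band $1$.
Then $P$ is within $640\eps$ of a projection that commutes with the slabs of some cut sequence.
\end{lemma}

\begin{proof}
Fix $i$ and write $\Pi=\Pi_{10i}$. The operator $Y=P\Pi P+(I-P)\Pi(I-P)$ commutes with $P$ and satisfies
$$
0\leq Y\leq I,\qquad Y-\Pi=(2P-I)(\Pi P-P\Pi).
$$
The commutator of $\Pi$ with an operator of band $1$ vanishes on the ranges of $L=\Pi_{10i-1}$ and $R=I-\Pi_{10i+1}$.
Hence $\|(I-Y)L\|\leq2\eps$ and $\|YR\|\leq2\eps$. By the spectral theorem, $Q=\chi_{(1/2,\infty)}(Y)$ satisfies
$\|(I-Q)L\|\leq4\eps$ and $\|QR\|\leq4\eps$. It also commutes with $P$.
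Lemma \ref{sandwich-lem} now gives a cut sequence with $\|Q_iP-PQ_i\|\leq64\eps$, and Lemma \ref{block-lem}(2) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{band-prop}]
Let $U_0$ have band $1$ with $\|U-U_0\|\leq\eps$. Put $F_i=\Pi'_{10i+10}-\Pi'_{10i}$.
Since $U_0$ has band $1$, the projection $U^*\Pi'_{10i}U$ satisfies the hypotheses of Lemma \ref{sandwich-lem} with $n=10i$.
So there is a cut sequence in $H$ with
\begin{equation}\label{cuts}
\|Q_i-U^*\Pi'_{10i}U\|\leq8\eps.
\end{equation}

\noindent{\em Step I.} Suppose that the gradings are over $\Z$. By Lemma \ref{block-lem}(1), $U$ is within $80\eps$ of a unitary
operator that maps the $i$-th slab of $(Q_i)$ onto $F_iH'$. This operator has band $10$.

\medskip
\noindent{\em Step II.} Suppose that the gradings are over $\Z^2$. We first make the cuts local in the second coordinate.
Put $M_i=\Pi_{10i+1}-\Pi_{10i-1}$ and write $Q_i=\Pi_{10i-1}+P_i$, where $P_i$ is a projection on $M_iH$.
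By \eqref{cuts}, $P_i$ is within $11\eps$ of $M_iU_0^*\Pi'_{10i}U_0M_i$. The latter has band $1$ when $M_iH$ is graded over $\Z$ by
$\lfloor z_2/2\rfloor$. Lemma \ref{proj-lem} gives a projection $P'_i$ on $M_iH$ with $\|P_i-P'_i\|\leq C\eps$. It commutes with
mutually orthogonal projections $E_{i,j}$, $j\in\Z$, that have sum $M_i$ and are supported in $20j-2\leq z_2\leq20j+21$.

The projections $\Pi_{10i-1}+P'_i$ form a cut sequence that satisfies \eqref{cuts} with $C\eps$ in place of $8\eps$.
Let $R_j$ and $R'_j$ be the projections of $H$ and $H'$ onto the sites with $20j\leq z_2<20j+20$.
The slabs of the new cut sequence split orthogonally as $G_i=\sum_jG_{i,j}$, where
$$
G_{i,j}=(M_i-P'_i)E_{i,j}+(\Pi_{10i+9}-\Pi_{10i+1})R_j+P'_{i+1}E_{i+1,j}.
$$
The projection $G_{i,j}$ is supported in $[10i-1,10i+10]\times[20j-2,20j+21]$.

\medskip
\noindent{\em Step III.} By Lemma \ref{block-lem}(1), $U$ is within $C\eps$ of a direct sum of unitary operators
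$U_i:G_iH\to F_iH'$. Grade these two spaces over $\Z$ by the projections $G_{i,j}$ and $F_iR'_j$.
Then $F_iU_0G_i$ has band $1$, and it is within $C\eps$ of $U_i$. By Step I, $U_i$ is within $C\eps$ of a unitary
operator $V_i$ of band $10$. The direct sum of the $V_i$ is unitary, is within $C\eps$ of $U$, and has band at most $221$
for the original gradings. All constants are absolute, and $\eps_0$ is chosen so that Lemma \ref{block-lem}(1) applies each time.
\end{proof}

\section{Orthonormal bases at the Hardy--Morgan limit}\label{basis:sec}

We keep the notation of Section \ref{scale:sec}. The first lemma merges bases of all levels into one.

\begin{lemma}\label{glue-lem}
Fix $0<\theta<1$ and $A_1\geq1$. For each $j\geq1$ let $\{\psi^j_\lambda\}_{\lambda\in\Lambda_j}$ be an orthonormal basis
for a Hilbert space $\mathcal H$, where $\Lambda_j\subset\theta T_j\Z\times T_j^{-1}\Z$. Suppose that, for
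$\lambda=(x,\nu)\in\Lambda_j$ and $\lambda'=(x',\nu')\in\Lambda_{j+1}$,
\begin{equation}\label{cross}
|\langle\psi^j_\lambda,\psi^{j+1}_{\lambda'}\rangle|\leq
\begin{cases}A_1\big(A_1\Omega_j/|\nu-\nu'|\big)^{N_j}&\hbox{if }|x-x'|\leq A_1T_j,\\ 0&\hbox{otherwise.}\end{cases}
\end{equation}
Then there are $j_0$, $B$ and an orthonormal basis $\{e_\lambda\}_{\lambda\in\Lambda_{j_0}}$ for $\mathcal H$ with the following property.
For every $\lambda=(x,\nu)\in\Lambda_{j_0}$ and $j\geq j_0$, the vector $e_\lambda$ is within $Be^{-N_j}$ of a unit vector in
$$
\mathrm{span}\big\{\psi^j_{(x',\nu')}:\ |x-x'|\leq BT_j,\ |\nu-\nu'|\leq B\Omega_j\big\}.
$$
\end{lemma}

\begin{proof}
{\em Step I.} Let $\Psi_j:\ell^2(\Lambda_j)\to\mathcal H$ be the unitary operator with $\Psi_j\delta_\lambda=\psi^j_\lambda$,
and put $U_j=\Psi_{j+1}^*\Psi_j$. Consider the entries of $U_j$ with $|\nu-\nu'|>3A_1\Omega_j$.
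In each row and each column, the nonzero entries involve a bounded number of time indices, and the frequency indices are at
least $1/(2T_j)$ apart. By \eqref{cross}, the moduli of these entries have row and column sums at most
$$
C\Big(3^{-N_j}+T_j\int_{3A_1\Omega_j}^\infty(A_1\Omega_j/u)^{N_j}\,\mathrm{d}u\Big)\leq C3^{-N_j},
$$
where we used $T_j\Omega_j=N_j\geq2$. By Schur's test, deleting these entries changes $U_j$ by at most $Ce^{-N_j}$ in norm.

Grade $\ell^2(\Lambda_j)$ and $\ell^2(\Lambda_{j+1})$ over $\Z^2$ by one grid of rectangles with sides $3A_1T_j$ and $3A_1\Omega_j$.
The truncated matrix has band $1$. Choose $j_0$ so that Proposition \ref{band-prop} applies for all $j\geq j_0$. We obtain unitary operators
$V_j:\ell^2(\Lambda_j)\to\ell^2(\Lambda_{j+1})$ with $\|U_j-V_j\|\leq Ce^{-N_j}$, whose entries vanish unless
\begin{equation}\label{move}
|x-x'|\leq CT_j\quad\hbox{and}\quad|\nu-\nu'|\leq C\Omega_j.
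\end{equation}

\noindent{\em Step II.} Put $\Phi_{j_0}=\Psi_{j_0}$ and $\Phi_j=\Psi_jV_{j-1}\cdots V_{j_0}$ for $j>j_0$. These operators are unitary, and
$$
\|\Phi_{j+1}-\Phi_j\|=\|\Psi_{j+1}V_j-\Psi_j\|=\|V_j-U_j\|\leq Ce^{-N_j}.
$$
So $\Phi_j$ converges in norm to a unitary operator $\Phi$, and $\|\Phi-\Phi_j\|\leq Ce^{-N_j}$. Set $e_\lambda=\Phi\delta_\lambda$.
Since $\sum_{i<j}T_i\leq CT_j$ and $\sum_{i<j}\Omega_i\leq C\Omega_j$, it follows from \eqref{move} that the unit vector
$\Phi_j\delta_\lambda$ lies in the required span when $B$ is large enough.
\end{proof}

The span in Lemma \ref{glue-lem} has dimension at most $CN_j$. The next lemma turns approximations of this kind into pointwise bounds.

\begin{lemma}\label{decay-lem}
Let $f\in\ltwo$ and $x\in\R$, and let $Z\subset\R$ consist of one or two points. Suppose that for each $j\geq j_0$ there is $u_j$ with
$\|f-u_j\|_2\leq Be^{-N_j}$ that is a combination, with coefficients of modulus at most $1$, of at most $BN_j$ atoms of level $j$.
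Suppose that their centers $(x',\nu')$ satisfy $|x-x'|\leq BT_j$ and $\mathrm{dist}(\nu',Z)\leq B\Omega_j$. Then
$$
|f(t)|\leq Ce^{-a|t-x|^p}\quad\hbox{and}\quad|\widehat f(\xi)|\leq Ce^{-a\,\mathrm{dist}(\xi,Z)^q},
$$
where $a,C>0$ depend only on $A,B,j_0$ and $p$.
\end{lemma}

\begin{proof}
Put $L=\max(2B,20A)$ and $\rho(\xi)=\mathrm{dist}(\xi,Z)$. The function $u_j$ is supported in $|t-x|\leq LT_j$.
If $\rho(\xi)\geq L\Omega_j$, then $|\xi-\nu'|\geq\rho(\xi)/2$ for each of its atoms, so Lemma \ref{atom-lem} gives
$$
|\widehat{u_j}(\xi)|\leq CN_jT_j^{1/2}\Big(\frac{2A\Omega_j}{\rho(\xi)}\Big)^{N_j}
\leq CN_j^2\,10^{-N_j}\Big(\frac{L\Omega_j}{\rho(\xi)}\Big)^2.
$$
Thus the supremum and the integral of $|\widehat{u_j}|$ over $\{\rho\geq L\Omega_j\}$ are both at most $Ce^{-N_j}$.

Let $d_j=u_{j+1}-u_j$, so that $\|d_j\|_2\leq Ce^{-N_j}$. Apply the Cauchy--Schwarz inequality on $\{|t-x|\leq LT_{j+1}\}$ and on
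$\{\rho\leq L\Omega_{j+1}\}$. This gives $\|d_j\|_1+\|\widehat{d_j}\|_1\leq CN_je^{-N_j}$, and hence the same bound for
$\|d_j\|_\infty+\|\widehat{d_j}\|_\infty$. Summing over $j\geq i$, we get
$$
\|f-u_i\|_\infty+\|\widehat f-\widehat{u_i}\|_\infty\leq Ce^{-N_i/2},\qquad i\geq j_0.
$$
In particular, $f$ and $\widehat f$ are bounded by $C$. If $LT_i<|t-x|\leq LT_{i+1}$ with $i\geq j_0$, then $u_i(t)=0$ and
$N_i\geq\frac12(|t-x|/L)^p$. If $L\Omega_i<\rho(\xi)\leq L\Omega_{i+1}$, then $|\widehat{u_i}(\xi)|\leq Ce^{-N_i}$ and
$N_i\geq\frac12(\rho(\xi)/L)^q$. Both bounds follow.
\end{proof}

We can now prove the first main result. Its exponents $p,q$ need not be conjugate.

\begin{theorem}\label{main-thm}
Fix $p,q>1$. There exist $a,C>0$ and an orthonormal basis $\{e_{k,l}\}_{(k,l)\in\Lambda}$ for $\ltwo$ such that
\begin{equation}\label{main-eq}
\forall(k,l)\in\Lambda,\qquad|e_{k,l}(t)|\leq Ce^{-a|t-k/2|^p},\qquad|\widehat{e_{k,l}}(\xi)|\leq Ce^{-a||\xi|-l|^q},
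\end{equation}
if and only if $1/p+1/q\geq1$.
\end{theorem}

\begin{proof}
Suppose that $1/p+1/q\geq1$. Increasing $q$ only strengthens the conclusion, so we may assume that $1/p+1/q=1$.
Take the bases of Lemma \ref{two-lem}. Their frequency indices are nonnegative, so $|\nu+\nu'|\geq|\nu-\nu'|$.
Lemma \ref{atom-lem} therefore gives \eqref{cross}, with $\theta=1/2$.
Let $\{e_\lambda\}$ be the basis from Lemma \ref{glue-lem}. For $\lambda=(x,\nu)$, Lemma \ref{decay-lem} applies to $e_\lambda$
with $Z=\{\nu,-\nu\}$, and with constants that do not depend on $\lambda$. Here $\mathrm{dist}(\xi,Z)=||\xi|-\nu|$ and
$\lambda=(kT_{j_0}/2,\,l/T_{j_0})$ with $(k,l)\in\Lambda$. The functions
$e_{k,l}(t)=T_{j_0}^{1/2}e_\lambda(T_{j_0}t)$ satisfy \eqref{main-eq}.

Suppose that $1/p+1/q<1$ and that \eqref{main-eq} holds. Choose conjugate exponents $p_1<p$ and $q_1<q$.
Since $|t\xi|\leq|t|^{p_1}+|\xi|^{q_1}$, the function $f=e_{0,0}$ satisfies
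$\iint|f(t)||\widehat f(\xi)|e^{2\pi|t\xi|}\,\mathrm{d}t\,\mathrm{d}\xi<\infty$.
By Beurling's theorem \cite{Ho}, this forces $f=0$, a contradiction.
\end{proof}

Tensor products give a basis with the same decay for $L^2(\R^d)$, with $2^d$ frequency peaks.
The next result shows that bases as in Theorem \ref{main-thm} are abundant. It applies, for example, to the basis in \eqref{djj}.

\begin{theorem}\label{dense-thm}
Fix $p,q>1$ with $1/p+1/q\geq1$, and fix $s>2$. Let $\{f_n\}_{n=1}^\infty$ be an orthonormal basis for $\ltwo$. Suppose that there
are $x_n\in\R$ and $\nu_n\geq0$ with
$$
|f_n(t)|\leq C(1+|t-x_n|)^{-s},\qquad|\widehat{f_n}(\xi)|\leq C(1+||\xi|-\nu_n|)^{-s}.
$$
Then for every $\eta>0$ there is a unitary operator $W$ with $\|W-I\|<\eta$ such that
$$
\forall n\in\N,\qquad|Wf_n(t)|\leq C_\eta e^{-a|t-x_n|^p},\qquad|\widehat{Wf_n}(\xi)|\leq C_\eta e^{-a||\xi|-\nu_n|^q}.
$$
The constant $a>0$ depends only on $p$ and $q$.
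\end{theorem}

\begin{proof}
Let $\{e_{k,l}\}$ be the basis of Theorem \ref{main-thm}. Estimating the inner product once in time and once in frequency gives
\begin{equation}\label{poly}
|\scal{f_n,e_{k,l}}|\leq C\big(1+|x_n-k/2|+|\nu_n-l|\big)^{-s}.
\end{equation}
So there is $R_0$ such that each $f_n$ has at least half of its squared norm on the $e_{k,l}$ with $(k/2,l)$ within $R_0$ of $(x_n,\nu_n)$.
By Bessel's inequality, the number of indices $n$ with $(x_n,\nu_n)$ in a unit square is uniformly bounded.

Let $U:\ell^2(\N)\to\ell^2(\Lambda)$ be the unitary matrix with entries $\scal{f_n,e_{k,l}}$. Grade both spaces by a grid of squares of side $R$.
By \eqref{poly} and Schur's test, $U$ is within $CR^{2-s}$ of an operator of band $1$. For large $R$,
Proposition \ref{band-prop} gives a unitary matrix $V$ of band $K$ with $\|U-V\|<\eta$.
Define $Wf_n=\sum_{k,l}V_{(k,l),n}\,e_{k,l}$. Then $W$ is unitary and $\|W-I\|=\|V-U\|$.
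Each sum has a bounded number of terms, centered at a bounded distance from $(x_n,\nu_n)$.
The estimates follow from \eqref{main-eq}, with half the constant $a$ that appears there.
\end{proof}

The functions that satisfy \eqref{morgan} for some $a,C$ form a Gelfand--Shilov space.
The basis of Theorem \ref{main-thm} describes all these spaces for $p,q>1$, including the smallest nontrivial ones.

\begin{corollary}
Let $\{e_{k,l}\}$ be as in Theorem \ref{main-thm}. A function $f\in\ltwo$ satisfies \eqref{morgan} for some constants if and only if
there are $c,C>0$ with
$$
\forall(k,l)\in\Lambda,\qquad|\scal{f,e_{k,l}}|\leq Ce^{-c(|k|^p+l^q)}.
$$
\end{corollary}

\begin{proof}
If \eqref{morgan} holds, then \eqref{main-eq} bounds the coefficient by $Ce^{-c|k|^p}$ and also by $Ce^{-cl^q}$, for some $c>0$.
Take the geometric mean. Conversely, insert \eqref{main-eq} into the expansions of $f$ and $\widehat f$, and sum.
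\end{proof}

\section{Tight frames with one peak}\label{frame:sec}

An arbitrarily small amount of redundancy can replace the second peak. Recall that $\{f_n\}$ is a {\em Parseval frame} if
$\sum_n|\scal{f,f_n}|^2=\|f\|_2^2$ for all $f\in\ltwo$.

\begin{theorem}\label{frame-thm}
Fix $p,q>1$ with $1/p+1/q\geq1$, and fix $1/2\leq\theta<1$. There exist $a,C>0$ and a Parseval frame $\{f_{k,l}\}_{k,l\in\Z}$ for $\ltwo$ such that
$$
\forall k,l\in\Z,\qquad|f_{k,l}(t)|\leq Ce^{-a|t-\theta k|^p},\qquad|\widehat{f_{k,l}}(\xi)|\leq Ce^{-a|\xi-l|^q}.
$$
\end{theorem}

\begin{proof}
As before, we may assume that $1/p+1/q=1$. Apply Lemma \ref{atom-lem} to each component of the bases of Lemma \ref{one-lem}.
This gives \eqref{cross}, with $A_1$ depending on $A$ and $\kappa$. Lemma \ref{glue-lem} then gives an orthonormal basis
$\{e_\lambda\}$ for $\ltwo\oplus\ltwo$. The first components of its elements form a Parseval frame for $\ltwo$.
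For $\lambda=(x,\nu)$, the first component of $e_\lambda$ satisfies the hypotheses of Lemma \ref{decay-lem} with $Z=\{\nu\}$.
Rescale by $T_{j_0}$ as in the proof of Theorem \ref{main-thm}.
\end{proof}

We end with a Gaussian example that has a single window. The argument is independent of the previous sections.
Let $\mathcal A$ be the algebra of $1$-periodic functions whose Fourier coefficients are $O(e^{-\delta n^2})$ for some $\delta>0$.
For $c>0$ put $\vartheta_c(t)=\sum_ne^{-cn^2}e^{2\pi int}$. By Poisson summation, $\vartheta_c>0$.

\begin{lemma}\label{theta-lem}
For each $c>0$ there is $h_c\in\mathcal A$ such that
$$
|h_c(t)|^2\vartheta_c(t)+|h_c(t+1/2)|^2\vartheta_c(t+1/2)=1.
$$
\end{lemma}

\begin{proof}
{\em Step I.} We first find a real $P\in\mathcal A$ with
\begin{equation}\label{bezout}
P(t)\vartheta_c(t)+P(t+1/2)\vartheta_c(t+1/2)=1.
\end{equation}
Let $\Theta(w)=\sum_k\Theta_kw^k$ with $\Theta_k=(-1)^ke^{-2ck(k-1)}$. By Jacobi's triple product, $\Theta$ has a simple zero at each $e^{4cj}$, $j\in\Z$.
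Choose $\beta$ so that $F(w)=\beta\,\Theta(w)/(1-w)$ has $F(1)=1/2$. The Laurent coefficients of $F$ are
$$
F_k=\beta\sum_{i\leq k}\Theta_i=-\beta\sum_{i>k}\Theta_i=O(e^{-2ck^2}).
$$
Hence $P(t)=\sum_kF_ke^{ck^2}e^{2\pi ikt}$ lies in $\mathcal A$. The Fourier coefficient of $P\vartheta_c$ of index $2j$ is
$e^{-4cj^2}F(e^{4cj})$, which is $1/2$ for $j=0$ and zero otherwise. This gives \eqref{bezout}, and we may replace $P$ by its real part.

\medskip
\noindent{\em Step II.} We next make $P$ positive. By \eqref{bezout}, the real continuous function
$$
v(t)=\frac{1/2-P(t)\vartheta_c(t)}{\vartheta_c(t)\vartheta_c(t+1/2)}
$$
satisfies $v(t+1/2)=-v(t)$. Approximate $v$ uniformly by a real trigonometric polynomial $v_1$ with the same property.
Then $P(t)+v_1(t)\vartheta_c(t+1/2)$ lies in $\mathcal A$ and still satisfies \eqref{bezout}. It is uniformly close to $1/(2\vartheta_c)$.
So we may assume that $P>0$.

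\medskip
\noindent{\em Step III.} Write $P=|h_c|^2$, where $h_c$ is the outer function, so that $h_c$ and $1/h_c$ belong to $H^\infty$.
From $\overline{h_c}=P/h_c$ we get, for $n\geq0$,
$$
|\widehat{h_c}(n)|\leq\|1/h_c\|_\infty\sum_{i\geq0}|\widehat P(-n-i)|.
$$
Thus $h_c\in\mathcal A$.
\end{proof}

\begin{theorem}\label{gabor-thm}
There is $g\in\ltwo$ with $|g(t)|\leq Ce^{-at^2}$ and $|\widehat g(\xi)|\leq Ce^{-a\xi^2}$ such that
$\{e^{\pi ilt}g(t-k/4)\}_{k,l\in\Z}$ is a Parseval frame for $\ltwo$.
\end{theorem}

\begin{proof}
Write $m(D)$ for the Fourier multiplier with symbol $m$, and let $\gamma(t)=e^{-\pi t^2}$.
By \eqref{walnut} and Poisson summation, the frame operator of $\gamma$ factors as in \cite{Ja}:
$$
S_\gamma=\sqrt2\,\vartheta_{2\pi}(2t)\,\vartheta_{\pi/2}(D).
$$
Multiplications by $1/2$-periodic functions commute with multipliers that have $1$-periodic symbols.
Both kinds of operators commute with translation by $1/2$ and with modulation by $1$.
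So the window $g=2^{-1/4}h_{2\pi}(2t)\,h_{\pi/2}(D)\gamma$ satisfies
$$
S_g=\big(|h_{2\pi}|^2\vartheta_{2\pi}\big)(2t)\ \big(|h_{\pi/2}|^2\vartheta_{\pi/2}\big)(D).
$$
The lattice $\frac14\Z\times\frac12\Z$ consists of four cosets of $\frac12\Z\times\Z$. Its frame operator is the sum of the four
conjugates of $S_g$ in which each of $2t$ and $D$ is shifted by $0$ or $1/2$. By Lemma \ref{theta-lem}, this sum is $I$.
Finally, $g$ and $\widehat g$ are both dominated by sums $C\sum_ne^{-\delta n^2}\gamma(\cdot-n)$, so they have Gaussian decay.
\end{proof}

These arguments do not decide whether the basis in Theorem \ref{main-thm} can be generated by a single window, as in
Theorem \ref{wilson-thm}. They also give no information on the best constant $a$.

\end{document}
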